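\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Algorithm}[Theorem]{Algorithm}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\alph*)},noitemsep,topsep=2pt}
\def\R{\mathbb{R}}
\def\B{\mathbb{B}}
\def\Sym{\mathbb{S}}
\def\L{\mathscr{L}}
\def\ox{\bar x}
\def\oy{\bar y}
\def\oY{\bar Y}
\def\oG{\bar G}
\def\la{\langle}
\def\ra{\rangle}
\def\ve{\varepsilon}
\def\dist{{\rm dist}}
\def\ri{{\rm ri}\,}
\def\tr{{\rm tr}}

\begin{document}
\begin{center}
{\Large\bf Local Convergence of Nonquadratic Multiplier Methods\\ without Constraint Qualifications}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
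\end{center}

{\small
\noindent{\bf Abstract.} The local theory of exponential, modified barrier and penalty/barrier multiplier methods for nonconvex problems rests on linear independence of the active constraint gradients. We remove this assumption and show that the outcome depends on how the constraints are scaled. With dynamic scaling and a kernel of bounded curvature, the second-order sufficient condition alone yields Q-linear convergence of the primal-dual sequence, for inexact subproblem solutions and bounded penalty parameters. With the classical fixed scaling, this statement is false. There the strong second-order sufficient condition at one multiplier gives convergence, and its semidefinite counterpart is necessary. The rate is linear when a strictly complementary multiplier exists and is exactly of order $1/k$ otherwise. For nonlinear semidefinite programs, we prove linear convergence under strict complementarity without constraint nondegeneracy.\\[1ex]
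{\bf Keywords.} nonlinear rescaling, exponential multiplier method, modified barrier, nonunique Lagrange multipliers, second-order sufficient condition, rate of convergence.\\[1ex]
{\bf Mathematics Subject Classification (2020)} 90C30, 90C31, 90C22, 65K05
}

\section{Introduction}

For inequality constraints, the augmented Lagrangian of Hestenes, Powell and Rockafellar is not twice differentiable. Multiplier methods with nonquadratic penalties avoid this defect. They include the exponential method of Kort and Bertsekas \cite{kb}, the modified barrier method of Polyak \cite{p92}, and the penalty/barrier method of Ben-Tal and Zibulevsky \cite{bz}, on which the solver PENNON \cite{ks} is built. For convex programs these methods are proximal iterations on the dual problem, and their convergence has been studied at length; see \cite{tb,pt,atb}. For nonconvex programs, the classical local results \cite{ns,p92} assume the linear independence constraint qualification (LICQ), strict complementarity, and the second-order sufficient condition (SOSC). The analyses of the semidefinite versions in \cite{st,noll} make the corresponding three assumptions.

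The quadratic method was long analyzed under the same hypotheses, until Fern\'andez and Solodov \cite{fs} proved that the SOSC alone suffices for it. Their theorem was extended to composite problems by Hang and Sarabi \cite{hs21,hs23}, and a version for semidefinite programs was obtained by Wang and Ding \cite{wd}. To our knowledge, it has remained open whether nonquadratic methods admit such a theory. The arguments for the quadratic penalty do not transfer directly. The multipliers of a nonquadratic method never vanish, the dual step is not a Euclidean proximal step, and the curvature of the penalty depends on the current multiplier.

We answer this question for the problem
\begin{equation}\label{nlp}
\mbox{minimize}\;\; f(x)\quad\mbox{subject to}\quad g_i(x)\le 0,\;\; i=1,\ldots,m,
\end{equation}
where $f,g_i:\R^n\to\R$ are twice continuously differentiable. Since no constraint qualification will be imposed, an equality constraint may be entered as two inequalities. A {\em kernel} is a ${\cal C}^2$ function $\psi:(-\infty,b)\to\R$, with $0<b\le\infty$, such that
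\begin{equation}\label{ker}
\psi(0)=0,\quad \psi'(0)=1,\quad \psi'>0,\quad \psi''>0.
\end{equation}
The standard examples are $e^s-1$, $-\log(1-s)$ and $s/(1-s)$. Given a multiplier estimate $y$ with positive entries and a penalty parameter $\rho>0$, a kernel is used in one of two ways. The method with {\em fixed scaling} is based on
\begin{equation}\label{fix}
\L_F(x,y,\rho):=f(x)+\frac1\rho\sum_{i=1}^m y_i\,\psi\big(\rho g_i(x)\big),\qquad y_i^+:=y_i\,\psi'\big(\rho g_i(x)\big).
\end{equation}
The method with {\em dynamic scaling}, proposed in \cite{tb} and developed in \cite{bz,atb}, is based on
\begin{equation}\label{dyn}
\L_D(x,y,\rho):=f(x)+\frac1\rho\sum_{i=1}^m y_i^2\,\psi\Big(\frac{\rho g_i(x)}{y_i}\Big),\qquad y_i^+:=y_i\,\psi'\Big(\frac{\rho g_i(x)}{y_i}\Big).
\end{equation}
An iteration minimizes the respective function locally in $x$ and then replaces $y$ by $y^+$.

Our first goal is to prove the counterpart of the Fern\'andez--Solodov theorem for \eqref{dyn}. We do so for kernels of bounded curvature, a class that contains those of \cite{bz,atb} but not the unmodified exponential. Our second goal is to show that this counterpart fails for \eqref{fix}, whatever the kernel, and to find what replaces it. We identify the second-order condition that governs convergence, up to the usual gap between definiteness and semidefiniteness, and we determine the rate. Finally, we remove constraint nondegeneracy from the local theory for semidefinite constraints, where we retain strict complementarity.

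Section~\ref{pre} collects notation and two standard facts. Section~\ref{one} contains an estimate for a single step of \eqref{dyn}, which is turned into a convergence theorem in Section~\ref{cdyn}. Fixed scaling is the subject of Section~\ref{cfix}, and semidefinite programs are treated in Section~\ref{csdp}. Two computations involving only the kernel are placed in Section~\ref{app}.

\section{Preliminaries}\label{pre}

\subsection{Notation}
Vectors carry the Euclidean norm and matrices the Frobenius norm. We write $\B_r(x)$ for the closed ball, $t_+$ for $\max\{t,0\}$, $\ri$ for the relative interior, and $\R^m_{++}$ for the set of vectors with positive entries. For positive sequences, $p_k\asymp q_k$ means that $p_k/q_k$ is bounded above and bounded away from zero for all large $k$.

The Lagrangian of \eqref{nlp} is $L(x,y):=f(x)+\sum_i y_ig_i(x)$. For both \eqref{fix} and \eqref{dyn}, the gradient in $x$ of the augmented function equals $\nabla_xL(x,y^+)$. Throughout, $\ox$ is a feasible point, $I:=\{i\,|\,g_i(\ox)=0\}$ is its active set, $N$ is the complement of $I$, and $a_i:=\nabla g_i(\ox)$. The set of Lagrange multipliers
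\[
\Lambda:=\big\{u\in\R^m_+\,\big|\,\nabla_xL(\ox,u)=0,\;u_i=0\;\mbox{ for }i\in N\big\}
\]
is assumed to be nonempty, and it may be unbounded. We put $\nu(y):=\sum_{i\in N}y_i$.

\subsection{Second-Order Conditions and an Error Bound}
Fix $\oy\in\Lambda$ and set $H:=\nabla^2_{xx}L(\ox,\oy)$, $I_+:=\{i\,|\,\oy_i>0\}$ and $I_0:=I\setminus I_+$. The SOSC at $(\ox,\oy)$ reads
\begin{equation}\label{sosc}
\la Hd,d\ra>0\quad\mbox{for all } d\ne0\mbox{ with }\la a_i,d\ra=0\;(i\in I_+),\;\;\la a_i,d\ra\le0\;(i\in I_0),
\end{equation}
and the {\em strong} SOSC at $(\ox,\oy)$ reads
\begin{equation}\label{ssosc}
\la Hd,d\ra>0\quad\mbox{for all } d\ne0\mbox{ with }\la a_i,d\ra=0\;(i\in I_+).
\end{equation}
Both conditions involve the single multiplier $\oy$. They will be used through the following form of the Finsler--Debreu lemma.

\begin{Lemma}\label{fin}
Let $p,q:\R^n\to\R$ be continuous and positively homogeneous of degree two, with $q\ge0$. If $p(d)>0$ whenever $d\ne0$ and $q(d)=0$, then there are $\lambda,\sigma>0$ such that $p(d)+\lambda q(d)\ge\sigma\|d\|^2$ for all $d$.
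\end{Lemma}
\begin{proof}
Otherwise there are unit vectors $d^k$ with $p(d^k)+kq(d^k)<1/k$. A cluster point $d$ of these vectors has $q(d)=0$ and $p(d)\le0$, contrary to the assumption.
\end{proof}

Hoffman's lemma \cite{hof} bounds the distance to a nonempty polyhedron by a multiple of the residual in a linear system defining it. Apply it to $\Lambda$, and note that $\nabla_xL(\cdot,y)$ is Lipschitz on $\B_1(\ox)$ uniformly for bounded $y$. This gives $h>0$ such that
\begin{equation}\label{eb}
\dist(y,\Lambda)\le h\big(\|\nabla_xL(x,y)\|+\|x-\ox\|+\nu(y)\big)\quad\mbox{for all } x\in\B_1(\ox),\;y\in\R^m_+\cap\B_1(\oy).
\end{equation}

\section{A Uniform Estimate for Dynamic Scaling}\label{one}

In this section and the next, the kernel is defined on all of $\R$ and satisfies
\begin{equation}\label{D}
0<\inf_{s\ge0}\psi''(s)\le\sup_{s\ge0}\psi''(s)<\infty,\qquad \beta:=\sup_{s<0}|s|\,\psi'(s)<\infty.
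\end{equation}
These conditions hold for the quadratic-logarithmic kernel of \cite{bz} and for the conjugate of the logarithmic-quadratic kernel of \cite{atb}. They also hold for the three standard kernels once these are continued to the right of some point by their second-order Taylor polynomial.

We start with a growth estimate that is valid for all multipliers near $\oy$ at once. The idea of using such uniformity in place of uniqueness of the multiplier is taken from \cite[Proposition~3.1]{fs} and \cite{hs23}, where it is applied to the quadratic augmented Lagrangian. Here we need a version for gradients.

\begin{Proposition}\label{grow}
Assume that \eqref{sosc} holds. Then there are $\sigma,\lambda>0$ and $\delta_0\in(0,1]$ such that
\begin{equation}\label{ug}
\la\nabla_xL(x,u),x-\ox\ra+\lambda\Big(\sum_{i\in I_+}g_i(x)^2+\sum_{i\in I_0}g_i(x)_+^2\Big)\ge3\sigma\|x-\ox\|^2
\end{equation}
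for all $x\in\B_{\delta_0}(\ox)$ and $u\in\Lambda\cap\B_{\delta_0}(\oy)$.
\end{Proposition}
\begin{proof}
Lemma~\ref{fin} provides $\lambda,\sigma>0$ with
\[
\la Hd,d\ra+\lambda\Big(\sum_{i\in I_+}\la a_i,d\ra^2+\sum_{i\in I_0}\la a_i,d\ra_+^2\Big)\ge4\sigma\|d\|^2\quad\mbox{for all }d.
\]
Take $d=x-\ox$. Since $\nabla_xL(\ox,u)=0$ for every $u\in\Lambda$, we have
\begin{equation}\label{tay}
\la\nabla_xL(x,u),d\ra=\int_0^1\la\nabla^2_{xx}L(\ox+td,u)d,d\ra\,dt=\la Hd,d\ra+o(\|d\|^2)
\end{equation}
as $(x,u)\to(\ox,\oy)$ with $u\in\Lambda$. For $i\in I$, replacing $\la a_i,d\ra$ by $g_i(x)$ changes the squared terms by $O(\|d\|^3)$. Hence \eqref{ug} holds for small $\delta_0$.
\end{proof}

The constants in the next result depend neither on $\rho$ nor on how small the entries of $y$ are.

\begin{Theorem}\label{step}
Assume that \eqref{sosc} and \eqref{D} hold. Then there are $\delta\in(0,1]$ and $\bar\rho,K\ge1$ with the following property. Let $\rho\ge\bar\rho$, $y\in\R^m_{++}\cap\B_\delta(\oy)$ and $x\in\B_\delta(\ox)$, and define $y^+$ by \eqref{dyn}. Suppose that
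\begin{equation}\label{vi}
\la\nabla_xL(x,y^+),x-\ox\ra\le\rho^{-1}\|y^+-y\|\,\|x-\ox\|
\end{equation}
and that at least one of the inequalities
\begin{equation}\label{alt}
\|y^+-\oy\|\le\delta,\qquad \sqrt\rho\,\|x-\ox\|\le\delta
\end{equation}
is satisfied. Then
\begin{equation}\label{est}
\sqrt\rho\,\|x-\ox\|+\|y^+-y\|+\rho\,\nu(y^+)\le K\,\dist(y,\Lambda).
\end{equation}
\end{Theorem}
\begin{proof}
Take $\sigma,\lambda,\delta_0$ from Proposition~\ref{grow} and $c,C_0$ from Lemma~\ref{scal} in the appendix. Write $d:=x-\ox$. After decreasing $\delta_0$, we can fix $M\ge1$ such that, for $x\in\B_{\delta_0}(\ox)$,
\begin{gather*}
|g_i(x)|\le M\|d\|\;\;(i\in I),\qquad \sum_{i\in I}\big(\la\nabla g_i(x),d\ra-g_i(x)\big)^2\le M^2\|d\|^4,\\
g_i(x)\le-1/M\quad\mbox{and}\quad\|\nabla g_i(x)\|\le M\;\;(i\in N).
\end{gather*}
Now choose $\delta\in(0,\delta_0]$ and $\bar\rho\ge1$ so that
\begin{equation}\label{par}
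c\bar\rho\ge\lambda,\quad c(\oy_i-\delta)\ge\lambda M\delta\;\;(i\in I_+),\quad 2M\delta\le\sigma,\quad\bar\rho^{-1/2}+M\delta\le\sqrt{2\sigma c}.
\end{equation}
Let $u$ be the projection of $y$ onto $\Lambda$, and put $e:=\|y-u\|$ and $\Delta:=y^+-y$. Then $e\le\delta$ and $\|u-\oy\|\le\delta$.

For $i\in I$, apply Lemma~\ref{scal} with $t=g_i(x)$. By the first two conditions in \eqref{par}, the term $cw$ in that lemma is at least $\lambda g_i(x)^2$ if $i\in I_+$ and at least $\lambda g_i(x)_+^2$ if $i\in I_0$. Summing over $I$ and adding \eqref{ug}, we get
\begin{equation}\label{act}
\la\nabla_xL(x,u),d\ra+\sum_{i\in I}(y_i^+-u_i)g_i(x)\ge3\sigma\|d\|^2+\frac c\rho\sum_{i\in I}\Delta_i^2-\frac{C_0}\rho e^2.
\end{equation}
For $i\in N$ we have $u_i=0$, and the same lemma gives $0<y_i^+\le y_i$ and $y_i^+\le\beta My_i^2/\rho$. Consequently,
\begin{equation}\label{inact}
\sum_{i\in N}\Delta_i^2\le e^2\quad\mbox{and}\quad \rho\,\nu(y^+)\le\beta Me^2.
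\end{equation}
Since $\nabla_xL(x,y^+)=\nabla_xL(x,u)+\sum_i(y_i^+-u_i)\nabla g_i(x)$, it follows from \eqref{act} and \eqref{inact} that
\begin{equation}\label{comb}
\la\nabla_xL(x,y^+),d\ra\ge3\sigma\|d\|^2+\frac c\rho\|\Delta\|^2-\frac{C_1}\rho e^2-M\|y^+-u\|\,\|d\|^2,
\end{equation}
where $C_1:=C_0+c+\beta M^2$.

It remains to control the last term. Under the first inequality in \eqref{alt}, we have $\|y^+-u\|\le2\delta$. Under the second, we use $\|y^+-u\|\le\delta+\|\Delta\|$ and $\|d\|\le\delta/\sqrt\rho$. In either case,
\[
M\|y^+-u\|\,\|d\|^2\le\sigma\|d\|^2+M\delta\|d\|\,\|\Delta\|/\sqrt\rho.
\]
Inserting this and \eqref{vi} into \eqref{comb}, and using the last condition in \eqref{par}, we find
\[
2\sigma\|d\|^2+\frac c\rho\|\Delta\|^2\le\frac{C_1}\rho e^2+\sqrt{2\sigma c}\,\frac{\|d\|\,\|\Delta\|}{\sqrt\rho}\le\frac{C_1}\rho e^2+\sigma\|d\|^2+\frac c{2\rho}\|\Delta\|^2.
\]
Thus $\sigma\rho\|d\|^2+\frac c2\|\Delta\|^2\le C_1e^2$. Together with \eqref{inact} and $e\le1$, this proves \eqref{est}.
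\end{proof}

The two alternatives in \eqref{alt} serve different purposes. The second will show that the subproblems are solvable, and the first will let us accept any approximate stationary point near the current iterate.

\section{Local Convergence with Dynamic Scaling}\label{cdyn}

We analyze the following inexact method.

\begin{Algorithm}[dynamic scaling]\label{alg}
Choose $x^0\in\R^n$, $y^0\in\R^m_{++}$, $r>0$ and penalty parameters $\rho_k>0$. For $k=0,1,\ldots$, find $x^{k+1}$ such that, with $y_i^{k+1}:=y_i^k\psi'(\rho_kg_i(x^{k+1})/y_i^k)$,
\begin{gather}
\|\nabla_x\L_D(x^{k+1},y^k,\rho_k)\|\le\rho_k^{-1}\|y^{k+1}-y^k\|,\label{tol}\\
\|x^{k+1}-x^k\|+\|y^{k+1}-y^k\|\le r.\label{loc}
\end{gather}
\end{Algorithm}

The test \eqref{tol} involves only computed quantities. Condition \eqref{loc} rules out remote stationary points of the nonconvex subproblem; a localization condition is also imposed in \cite{fs}.

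\begin{Theorem}\label{main}
Assume that the SOSC \eqref{sosc} holds at $(\ox,\oy)$ and that the kernel satisfies \eqref{D}. Then there are positive constants $r,\ve,\bar\rho,C$ with $C/\sqrt{\bar\rho}\le1/2$ such that the following hold for all $x^0\in\B_\ve(\ox)$, all $y^0\in\R^m_{++}\cap\B_\ve(\oy)$ and all choices of $\rho_k\ge\bar\rho$.
\begin{enumerate}
\item At every iteration of Algorithm~\ref{alg}, some local minimizer of $\L_D(\cdot,y^k,\rho_k)$ satisfies \eqref{tol} and \eqref{loc}.
\item Every sequence generated by the algorithm converges to $(\ox,\hat y)$ for some $\hat y\in\Lambda$, and
\begin{equation}\label{rate}
\|x^{k+1}-\ox\|+\|y^{k+1}-\hat y\|\le\frac C{\sqrt{\rho_k}}\,\|y^k-\hat y\|\quad\mbox{for all }k.
\end{equation}
\end{enumerate}
In particular, the primal-dual sequence converges Q-linearly, and Q-superlinearly if $\rho_k\to\infty$.
\end{Theorem}
\begin{proof}
Take $\delta,\bar\rho,K$ from Theorem~\ref{step} and $h$ from \eqref{eb}. Put
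\[
r:=\delta/2,\qquad\ve:=\delta/(6K),\qquad C:=K+2hK^2,
\]
and increase $\bar\rho$ so that $C/\sqrt{\bar\rho}\le1/2$. Let $e_k:=\dist(y^k,\Lambda)$. We show by induction that
\begin{equation}\label{ind}
e_k\le2^{-k}\ve,\qquad\|x^k-\ox\|\le K\ve,\qquad\|y^k-\oy\|\le\ve+K\sum_{j<k}e_j\le\delta/2.
\end{equation}
This is clear for $k=0$. Assume it holds up to some $k$.

To prove (a), let $x$ minimize $\L_D(\cdot,y^k,\rho_k)$ over the ball with center $\ox$ and radius $\delta/\sqrt{\rho_k}$, and let $y^+$ be the corresponding update. First-order optimality gives $\la\nabla_xL(x,y^+),x-\ox\ra\le0$. Theorem~\ref{step} therefore applies, with the second alternative in \eqref{alt}, and yields
\[
\sqrt{\rho_k}\,\|x-\ox\|+\|y^+-y^k\|\le Ke_k\le\delta/6.
\]
Hence $x$ lies in the interior of the ball. It is then an unconstrained local minimizer and satisfies \eqref{tol}. Moreover, $\|x-x^k\|+\|y^+-y^k\|\le2K\ve<r$.

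Now let $(x^{k+1},y^{k+1})$ be any pair accepted by the algorithm. By \eqref{loc} and \eqref{ind}, it belongs to $\B_\delta(\ox)\times\B_\delta(\oy)$, and \eqref{tol} implies \eqref{vi}. Theorem~\ref{step}, with the first alternative, gives
\begin{equation}\label{kk}
\sqrt{\rho_k}\,\|x^{k+1}-\ox\|+\|y^{k+1}-y^k\|+\rho_k\nu(y^{k+1})\le Ke_k.
\end{equation}
Combining this with \eqref{eb} and \eqref{tol}, we obtain
\begin{equation}\label{con}
e_{k+1}\le h\big(\rho_k^{-1}\|y^{k+1}-y^k\|+\|x^{k+1}-\ox\|+\nu(y^{k+1})\big)\le\frac{hK}{\sqrt{\rho_k}}\,e_k\le\frac{e_k}2.
\end{equation}
Thus \eqref{ind} holds for $k+1$.

By \eqref{kk} and \eqref{con}, the sequence $\{y^k\}$ converges to some $\hat y\in\Lambda$, and
\[
\|y^{k+1}-\hat y\|\le K\sum_{j>k}e_j\le2Ke_{k+1}\le2hK^2e_k/\sqrt{\rho_k}.
\]
Adding the bound $\|x^{k+1}-\ox\|\le Ke_k/\sqrt{\rho_k}$ and using $e_k\le\|y^k-\hat y\|$ proves \eqref{rate}.
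\end{proof}

Theorem~\ref{main} assumes of the problem exactly what \cite[Theorem~3.4]{fs} assumes for the quadratic method. In contrast to \cite{bz,atb}, it requires no convexity.

\section{Local Convergence with Fixed Scaling}\label{cfix}

We turn to the classical iteration
\begin{equation}\label{it}
x^{k+1}\mbox{ is a local minimizer of }\L_F(\cdot,y^k,\rho_k),\qquad y_i^{k+1}=y_i^k\psi'\big(\rho_kg_i(x^{k+1})\big),
\end{equation}
started from $y^0\in\R^m_{++}$. Condition \eqref{D} is no longer assumed. Here the curvature contributed by a constraint vanishes together with its multiplier, and this has the following consequence.

\begin{Proposition}\label{nec}
Let $\{(x^k,y^k)\}$ satisfy \eqref{it} with bounded $\{\rho_k\}$. If $x^k\to\ox$ and $\hat y$ is a cluster point of $\{y^k\}$, then
\[
\la\nabla^2_{xx}L(\ox,\hat y)d,d\ra\ge0\quad\mbox{for all $d$ such that $\la a_i,d\ra=0$ whenever }\hat y_i>0.
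\]
\end{Proposition}
\begin{proof}
With $s_i^k:=\rho_kg_i(x^{k+1})$, the second-order necessary condition for the subproblem is
\[
\la\nabla^2_{xx}L(x^{k+1},y^{k+1})d,d\ra+\rho_k\sum_{i=1}^m\frac{\psi''(s_i^k)}{\psi'(s_i^k)}\,y_i^{k+1}\la\nabla g_i(x^{k+1}),d\ra^2\ge0.
\]
The numbers $s_i^k$ are bounded and $\limsup_ks_i^k\le0$, so the quotients are bounded. Along a subsequence with $y^{k+1}\to\hat y$, every term of the sum tends to zero for $d$ as in the statement.
\end{proof}

\begin{Example}\label{fail}
Minimize $f(x)=x_1^2+4x_1x_2+x_2^2$ subject to $-x_1\le0$ and $-x_2\le0$. At the solution $\ox=0$, the LICQ holds, $\Lambda=\{0\}$, and the SOSC \eqref{sosc} is satisfied. If a sequence from \eqref{it} had $x^k\to0$, then $y^k=\nabla f(x^k)\to0$. Since $\nabla^2f$ has the eigenvalue $-2$, Proposition~\ref{nec} rules this out for bounded $\{\rho_k\}$. Thus, for every kernel and every starting point, the method with bounded penalty parameters fails to converge to $\ox$. Algorithm~\ref{alg}, on the other hand, converges Q-linearly by Theorem~\ref{main}.
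\end{Example}

Proposition~\ref{nec} points to \eqref{ssosc} as the right hypothesis. For the rest of this section, $\psi$ is ${\cal C}^3$, $\kappa:=\psi''(0)$, and $\rho_k=\rho$ is a constant such that
\begin{equation}\label{thr}
H+\tfrac12\kappa\rho\,B\;\mbox{ is positive definite, where }\;B:=\sum_{i\in I_+}\oy_ia_ia_i^\top.
\end{equation}
By Lemma~\ref{fin}, this holds for all large $\rho$ if and only if \eqref{ssosc} holds.

The Hessian of $\L_F(\cdot,\oy,\rho)$ at $\ox$ is $H+\kappa\rho B$, which is positive definite, and the gradient vanishes there. The implicit function theorem gives closed balls $U$ around $\ox$ and $V$ around $\oy$ with the following property: for $y\in V$, the function $\L_F(\cdot,y,\rho)$ has a unique minimizer $x(y)$ on $U$, this minimizer is interior, and $x(\cdot)$ is Lipschitz. For $u\in\Lambda\cap V$, the gradient of $\L_F(\cdot,u,\rho)$ at $\ox$ is $\nabla_xL(\ox,u)=0$, and so $x(u)=\ox$.

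Progress is measured by the Kullback--Leibler divergence, as in the convex theory of the exponential method \cite{tb}:
\[
D(u,y):=\sum_{i=1}^mD_0(u_i,y_i),\qquad D_0(p,q):=p\log(p/q)-p+q\quad(p\ge0,\;q>0).
\]
We recall the elementary bounds
\begin{equation}\label{kl}
\frac{(p-q)^2}{2\max\{p,q\}}\le D_0(p,q)\le\frac{(p-q)^2}q.
\end{equation}
In the remaining proofs of this section, $c$ and $C$ denote positive constants that may depend on $\rho$ and may change from line to line.

\begin{Lemma}\label{fej}
If $V$ is small enough, there is $q_0\in(0,1)$ such that the following hold for all $y\in V\cap\R^m_{++}$. Here $d:=x(y)-\ox$, and $y^+$ is given by \eqref{fix} with $x=x(y)$.
\begin{enumerate}
\item $|y_i^+-y_i|\le Cy_i\|d\|$ for $i\in I$, and $0<y_i^+\le q_0y_i$ for $i\in N$.
\item $\|d\|\le C\,\dist(y,\Lambda)$ and $\dist(y,\Lambda)\le C(\|d\|+\nu(y))$.
\item $D(u,y)-D(u,y^+)\ge c\big(\|d\|^2+\nu(y)\big)$ for every $u\in\Lambda\cap V$.
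\end{enumerate}
\end{Lemma}
\begin{proof}
Write $x:=x(y)$ and $s_i:=\rho g_i(x)$. For $i\in I$ we have $s_i=O(\|d\|)$. For $i\in N$, the number $s_i$ stays below a negative constant. This proves (a), and it shows that $\|y^+-y\|\le C(\|d\|+\nu(y))$.

The projection $u$ of $y$ onto $\Lambda$ lies in $V$, and $x(u)=\ox$. This gives the first estimate in (b). The second follows from (a) and from \eqref{eb} applied to $(x,y^+)$, because $\nabla_xL(x,y^+)=0$.

To prove (c), let $u\in\Lambda\cap V$. All little-$o$ terms refer to the limit $(u,y)\to(\oy,\oy)$, in which $x\to\ox$ and $y^+\to\oy$. Direct computation gives
\[
T_i:=D_0(u_i,y_i)-D_0(u_i,y_i^+)=(u_i-y_i^+)\log\psi'(s_i)+y_iD_0(\psi'(s_i),1).
\]
For $i\in I$, Taylor expansions yield
\[
\log\psi'(s_i)=\kappa\rho\la\nabla g_i(x),d\ra+O(\|d\|^2),\qquad D_0(\psi'(s_i),1)=\tfrac12\kappa^2\rho^2\la a_i,d\ra^2+O(\|d\|^3).
\]
Since $u_i-y_i^+\to0$ and $y_i\to\oy_i$, we get
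\begin{equation}\label{Ti}
T_i=\kappa\rho\,(u_i-y_i^+)\la\nabla g_i(x),d\ra+\tfrac12\kappa^2\rho^2\oy_i\la a_i,d\ra^2+o(\|d\|^2)\qquad(i\in I).
\end{equation}
For $i\in N$ we have $u_i=0$, and hence $T_i=y_i-y_i^+\ge(1-q_0)y_i$. Finally, $\nabla_xL(x,y^+)=0$ and \eqref{tay} imply
\begin{align*}
\sum_{i\in I}(u_i-y_i^+)\la\nabla g_i(x),d\ra&=\la\nabla_xL(x,u),d\ra+\sum_{i\in N}y_i^+\la\nabla g_i(x),d\ra\\
&=\la Hd,d\ra+o(\|d\|^2)+o(\nu(y)).
\end{align*}
Summing the $T_i$, we conclude that
\[
D(u,y)-D(u,y^+)\ge\kappa\rho\big\la(H+\tfrac12\kappa\rho B)d,d\big\ra+(1-q_0)\nu(y)+o\big(\|d\|^2+\nu(y)\big).
\]
Now (c) follows from \eqref{thr}.
\end{proof}

To state the rate, put $J:=\{i\,|\,u_i>0\mbox{ for some }u\in\Lambda\}$ and $Z:=I\setminus J$. The set $\ri\Lambda$ consists of the multipliers whose support is $J$. A strictly complementary multiplier exists exactly when $Z=\emptyset$.

\begin{Theorem}\label{thfix}
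Let $\psi$ be a ${\cal C}^3$ kernel, let \eqref{ssosc} hold at $(\ox,\oy)$, and let $\rho$ satisfy \eqref{thr}. There is $\ve>0$ such that, for every $y^0\in\R^m_{++}\cap\B_\ve(\oy)$, the iteration \eqref{it} with $\rho_k=\rho$ and $x^{k+1}=x(y^k)$ is well defined and converges to $(\ox,\hat y)$ for some $\hat y\in\ri\Lambda$. Moreover:
\begin{enumerate}
\item if a strictly complementary multiplier exists, the convergence is R-linear;
\item otherwise, $\|x^k-\ox\|\asymp1/k$ and $\dist(y^k,\Lambda)\asymp1/k$.
\end{enumerate}
\end{Theorem}
\begin{proof}
For $y\in\R^m_{++}$, we have $D(\oy,y)\to0$ if and only if $y\to\oy$. So for small $\ve$, the set $\{y\in\R^m_{++}\,|\,D(\oy,y)\le D(\oy,y^0)\}$ is contained in $V$. By Lemma~\ref{fej}(c) with $u=\oy$, the iterates never leave this set. Put $d^k:=x^{k+1}-\ox$ and $\nu_k:=\nu(y^k)$.

Summing the same inequality shows that $d^k\to0$ and $\nu_k\to0$. By Lemma~\ref{fej}(b), any cluster point $\hat y$ of $\{y^k\}$ lies in $\Lambda\cap V$. The sequence $D(\hat y,y^k)$ is then nonincreasing and has a subsequence tending to zero, so $y^k\to\hat y$. Next choose $u\in V\cap\ri\Lambda$. Since $D(u,y^k)$ is bounded, $\hat y_i>0$ for every $i\in J$. Hence $\hat y\in\ri\Lambda$.

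To obtain the rates, define
\[
z_k:=\sum_{i\in Z}y_i^k,\qquad E_k:=\nu_k+\min_{u\in\Lambda\cap V}\sum_{i\in J}D_0(u_i,y_i^k),\qquad\Phi_k:=E_k+z_k=\min_{u\in\Lambda\cap V}D(u,y^k).
\]
Lemma~\ref{fej}(a) and (c) give
\begin{equation}\label{r1}
|z_{k+1}-z_k|\le Cz_k\|d^k\|,\qquad\Phi_{k+1}\le\Phi_k-c\big(\|d^k\|^2+\nu_k\big).
\end{equation}
For $i\in J$, the numbers $y_i^k$ are bounded away from zero. Use the upper bound in \eqref{kl} at the projection of $y^k$ onto $\Lambda$, together with Lemma~\ref{fej}(b). Use the lower bound in \eqref{kl} at a minimizer in the definition of $E_k$. This gives, respectively,
\begin{equation}\label{r2}
E_k\le C\big(\|d^k\|^2+\nu_k\big)\quad\mbox{and}\quad\dist(y^k,\Lambda)\le C\big(\sqrt{E_k}+z_k\big).
\end{equation}
By \eqref{r1}, Young's inequality and \eqref{r2}, there is $q\in(0,1)$ with
\begin{equation}\label{r3}
E_{k+1}\le E_k-c\big(\|d^k\|^2+\nu_k\big)+Cz_k\|d^k\|\le qE_k+Cz_k^2.
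\end{equation}

If $Z=\emptyset$, then $E_k$ decays geometrically. By \eqref{r2} and Lemma~\ref{fej}(a)--(b), so do $\|d^k\|$ and $\|y^{k+1}-y^k\|$. This proves (a).

Suppose that $Z\ne\emptyset$. Then $z_k>0$, and $z_{k+1}/z_k\to1$ by \eqref{r1}. Dividing \eqref{r3} by $z_{k+1}^2$ shows that $E_k/z_k^2$ is bounded. Hence $\Phi_k\asymp z_k$. Since all multipliers vanish on $Z$, we also get $\dist(y^k,\Lambda)\asymp z_k$ from \eqref{r2}. Furthermore, $\nu_{k+1}\le q_0\nu_k$ implies $\nu_k/z_k\to0$, so Lemma~\ref{fej}(b) gives $\|d^k\|\asymp z_k$. The inequalities \eqref{r1} now read
\[
z_{k+1}\ge z_k-Cz_k^2\quad\mbox{and}\quad\Phi_{k+1}\le\Phi_k-c\Phi_k^2
\]
for large $k$. Therefore $1/z_{k+1}\le1/z_k+C$ and $1/\Phi_{k+1}\ge1/\Phi_k+c$ for large $k$. It follows that $z_k\asymp1/k$, which proves (b).
\end{proof}

Part (a) extends the linear convergence results of \cite{ns,p92} to problems without the LICQ. The multiplier $\oy$ near which the method starts need not itself be strictly complementary. Part (b) shows that, for a constant penalty parameter, the existence of such a multiplier is also necessary for a linear rate, even when only the primal sequence is considered.

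\begin{Example}
Minimize $x_2^2-x_1^2$ subject to $x_1\le0$, $-x_1\le0$ and $-x_2\le0$. At $\ox=0$, the Mangasarian--Fromovitz condition fails, $\Lambda=\{(t,t,0)\,|\,t\ge0\}$, and $Z=\{3\}$. Condition \eqref{ssosc} holds at $\oy=(1,1,0)$. Started near this multiplier with a large constant $\rho$, the method with fixed scaling has primal error of order exactly $1/k$, whereas Algorithm~\ref{alg} converges Q-linearly.
\end{Example}

\section{Nonlinear Semidefinite Programs}\label{csdp}

Let $\Sym^m$ be the space of symmetric $m\times m$ matrices, and consider the problem
\begin{equation}\label{sdp}
\mbox{minimize}\;\;f(x)\quad\mbox{subject to}\quad G(x)\preceq0,
\end{equation}
where $f$ and $G:\R^n\to\Sym^m$ are ${\cal C}^2$. Now $L(x,Y):=f(x)+\la Y,G(x)\ra$. For a feasible $\ox$, we put $\oG:=G(\ox)$ and
\[
\Lambda:=\big\{Y\succeq0\,\big|\,\nabla_xL(\ox,Y)=0,\;\la Y,\oG\ra=0\big\}.
\]
Let $\psi$ be a real analytic kernel with $\psi'(s)\to0$ as $s\to-\infty$. Denote by $\Psi(X)$ the matrix obtained by applying $\psi$ to the eigenvalues of $X$. The matrix form of \eqref{fix} is
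\begin{equation}\label{mat}
\L(x,Y,\rho):=f(x)+\rho^{-1}\la Y,\Psi(\rho G(x))\ra,\qquad Y^+:=\Psi'(\rho G(x))[Y].
\end{equation}
Since $\Psi'(X)$ is self-adjoint, we again have $\nabla_x\L(x,Y,\rho)=\nabla_xL(x,Y^+)$. For $\psi(s)=s/(1-s)$, the update is $Y^+=(\mathrm{Id}-\rho G(x))^{-1}Y(\mathrm{Id}-\rho G(x))^{-1}$, which is the one underlying PENNON \cite{ks}.

Choose an orthonormal basis in which $\oG={\rm diag}(\gamma_1,\ldots,\gamma_m)$. Let $\alpha:=\{i\,|\,\gamma_i=0\}$, and let $\omega$ be the complementary index set. Every multiplier vanishes outside the $\alpha\alpha$ block, and $\oY\in\Lambda$ is {\em strictly complementary} if $\oY_{\alpha\alpha}\succ0$. For such $\oY$, with $H:=\nabla^2_{xx}L(\ox,\oY)$ and $A_d:=G'(\ox)d$, the SOSC takes the form (cf. \cite{sh})
\begin{equation}\label{ssdp}
\la Hd,d\ra-2\la\oY,A_d\oG^\dagger A_d\ra>0\quad\mbox{for all }d\ne0\mbox{ with }(A_d)_{\alpha\alpha}=0,
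\end{equation}
where $\oG^\dagger$ is the pseudoinverse of $\oG$.

\begin{Theorem}\label{thsdp}
Let $\oY\in\Lambda$ be strictly complementary and satisfy \eqref{ssdp}, and let $\theta\in(0,1)$. For every sufficiently large $\rho$, there are a ball $U$ around $\ox$ and $\ve>0$ such that, for all $Y^0\in\B_\ve(\oY)$, the iteration
\[
x^{k+1}=\mathop{\rm argmin}_{x\in U}\L(x,Y^k,\rho),\qquad Y^{k+1}=\Psi'(\rho G(x^{k+1}))[Y^k]
\]
is well defined, its primal iterates are interior to $U$, and
\[
\dist(Y^{k+1},\Lambda)\le\theta\,\dist(Y^k,\Lambda)\quad\mbox{for all }k.
\]
The sequence $\{(x^k,Y^k)\}$ converges R-linearly to $(\ox,\hat Y)$ for some strictly complementary $\hat Y\in\Lambda$.
\end{Theorem}
\begin{proof}
In this proof, $C$ and $\sigma$ denote positive constants independent of $\rho$. Let $\mathcal T$ be the kernel of the linear map
\[
W\mapsto\big(W_{\alpha\omega},\,W_{\omega\omega},\,G'(\ox)^*W\big),\qquad W\in\Sym^m.
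\]
Then $\Lambda\subset\oY+\mathcal T$, and the two sets agree near $\oY$ by strict complementarity. Take $\mathcal D$, $\mathcal K$, $P$ and $\eta_\rho$ from Lemma~\ref{dk}.

We have $\mathcal D\oY=\oY$, so the gradient of $\L(\cdot,\oY,\rho)$ vanishes at $\ox$. The Hessian there is $H_\rho:=H+G'(\ox)^*\mathcal KG'(\ox)$. For $A=A_d$,
\[
\la H_\rho d,d\ra=\la Hd,d\ra+\rho\psi''(0)\,\tr\big(\oY_{\alpha\alpha}A_{\alpha\alpha}^2\big)+2\,\tr\big(\oY_{\alpha\alpha}A_{\alpha\omega}P_{\omega\omega}A_{\omega\alpha}\big).
\]
As $\rho\to\infty$, the last quadratic form converges to $-2\la\oY,A\oG^\dagger A\ra$. Thus \eqref{ssdp} and Lemma~\ref{fin} give, for all large $\rho$,
\begin{equation}\label{Hr}
\la H_\rho d,d\ra\ge\sigma\big(\|d\|^2+\rho\|A_{\alpha\alpha}\|^2\big).
\end{equation}
By the implicit function theorem, there is a ball $U$ around $\ox$ on which $\L(\cdot,Y,\rho)$ has a unique minimizer $x(Y)$ for all $Y$ near $\oY$. This minimizer is interior, and both $x(\cdot)$ and $T(Y):=\Psi'(\rho G(x(Y)))[Y]$ are ${\cal C}^1$. For $Y\in\Lambda$ near $\oY$, we have $\mathcal DY=Y$ and $\nabla_xL(\ox,Y)=0$. Hence $x(Y)=\ox$ and $T(Y)=Y$ for such $Y$.

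We next estimate $T'(\oY)$. Given $W\in\Sym^m$, put $d:=x'(\oY)W$, $A:=A_d$ and $W^+:=T'(\oY)W$. Differentiating the definition of $T$ and the identity $\nabla_xL(x(Y),T(Y))=0$, we get
\begin{equation}\label{lin}
W^+=\mathcal DW+\mathcal KA,\qquad Hd+G'(\ox)^*W^+=0.
\end{equation}
Therefore
\[
\la H_\rho d,d\ra=-\la\mathcal DW,A\ra\le\|W\|\big(\|A_{\alpha\alpha}\|+C\eta_\rho\|d\|\big),
\]
and \eqref{Hr} yields $\|d\|\le C(\rho^{-1/2}+\eta_\rho)\|W\|$. Now $(\mathcal KA)_{\omega\omega}=0$ and $(\mathcal KA)_{\alpha\omega}=\oY_{\alpha\alpha}A_{\alpha\omega}P_{\omega\omega}$, where $P_{\omega\omega}$ is bounded as $\rho\to\infty$. By \eqref{lin}, each of $W^+_{\alpha\omega}$, $W^+_{\omega\omega}$ and $G'(\ox)^*W^+$ has norm at most $\eta_\rho\|W\|+C\|d\|$. Since the map defining $\mathcal T$ does not depend on $\rho$, we conclude that
\begin{equation}\label{quo}
\dist(W^+,\mathcal T)\le C(\rho^{-1/2}+\eta_\rho)\|W\|\le\tfrac12\theta\|W\|
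\end{equation}
once $\rho$ is large.

Fix such a $\rho$. For $Y$ near $\oY$, let $Y'$ be its projection onto $\Lambda$. Then
\[
T(Y)-Y'=T(Y)-T(Y')=T'(\oY)(Y-Y')+o(\|Y-Y'\|)\quad\mbox{as }Y\to\oY.
\]
By \eqref{quo}, there are a neighborhood of $\oY$ and a constant $C_\rho$ such that, on this neighborhood,
\[
\dist(T(Y),\Lambda)\le\theta\,\dist(Y,\Lambda),\qquad\|x(Y)-\ox\|+\|T(Y)-Y\|\le C_\rho\,\dist(Y,\Lambda).
\]
As long as the iterates stay in this neighborhood, the sum of their step lengths is at most $C_\rho\ve/(1-\theta)$. For small $\ve$ they therefore never leave it, and they converge R-linearly to a multiplier $\hat Y$ close to $\oY$. In particular, $\hat Y_{\alpha\alpha}\succ0$.
\end{proof}

Theorem~\ref{thsdp} drops the nondegeneracy assumption of \cite{st,noll} and allows $\Lambda$ to be unbounded. Strict complementarity cannot simply be omitted from it. Indeed, for diagonal $G$ and $Y^0$ the method reduces to \eqref{it}, to which Example~\ref{fail} and Theorem~\ref{thfix}(b) apply.

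\section{Appendix}\label{app}

We first prove the scalar inequality used in Theorem~\ref{step}.

\begin{Lemma}\label{scal}
Let the kernel $\psi$ satisfy \eqref{D}. There are $c,C_0>0$, depending only on $\psi$, such that for all $y>0$, $u\ge0$, $\rho>0$ and $t\in\R$, the number $y^+:=y\psi'(\rho t/y)$ satisfies
\begin{equation}\label{sc}
(y^+-u)t\ge\frac c\rho(y^+-y)^2+cw-\frac{C_0}\rho(y-u)^2,
\end{equation}
where $w:=\rho t^2$ if $t\ge0$ and $w:=\min\{\rho t^2,u|t|\}$ if $t<0$. If $t<0$, then also $0<y^+\le y$ and $y^+|t|\le\beta y^2/\rho$.
\end{Lemma}
\begin{proof}
Put $s:=\rho t/y$. For $t<0$ we have $0<\psi'(s)<1$ and $y^+|t|=|s|\psi'(s)y^2/\rho$, which gives the last assertion. By \eqref{ker} and \eqref{D}, there are constants with $0<\kappa_1\le\psi''\le\kappa_2$ on $[-1,\infty)$.

Suppose that $s\ge-1$. The mean value theorem gives $y^+-y=\kappa'\rho t$ for some $\kappa'\in[\kappa_1,\kappa_2]$. Hence
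\[
(y^+-u)t\ge\kappa_1\rho t^2-|y-u|\,|t|\ge\frac{\kappa_1}2\rho t^2-\frac{(y-u)^2}{2\kappa_1\rho}.
\]
Both $w$ and $(y^+-y)^2/(\kappa_2^2\rho)$ are at most $\rho t^2$, so \eqref{sc} follows.

Suppose that $s<-1$. Then $|t|>y/\rho$, $(y^+-y)^2\le y^2$ and $w\le u|t|$. It is therefore enough to prove
\begin{equation}\label{sc2}
(u-y^+)|t|\ge c\Big(u|t|+\frac{y^2}\rho\Big)-\frac{C_0}\rho(y-u)^2.
\end{equation}
Let $\mu:=\sqrt{\psi'(-1)}\in(0,1)$, so that $y^+\le\mu^2y$. If $u\ge\mu y$, then $(u-y^+)|t|\ge(1-\mu)u|t|$ and $u|t|\ge\mu y^2/\rho$, which proves \eqref{sc2}. If $u<\mu y$, then $y\le(y-u)/(1-\mu)$, and
\[
(u-y^+)|t|\ge u|t|-\frac{\beta y^2}\rho\ge u|t|+\frac{y^2}\rho-\frac{\beta+1}{(1-\mu)^2\rho}(y-u)^2.
\]
This proves \eqref{sc2} in the remaining case.
\end{proof}

Our second computation relies on the Daleckii--Krein formulas; see \cite[Section~6.6]{hj}. They state that, for $X={\rm diag}(s_1,\ldots,s_m)$,
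\[
\big(\Psi'(X)[W]\big)_{ij}=\psi^{[1]}(s_i,s_j)W_{ij},\qquad
\big(\Psi''(X)[A,W]\big)_{ij}=\sum_{l=1}^m\psi^{[2]}(s_i,s_l,s_j)\big(A_{il}W_{lj}+W_{il}A_{lj}\big),
\]
where $\psi^{[1]}$ and $\psi^{[2]}$ are the first and second divided differences of $\psi$.

\begin{Lemma}\label{dk}
In the setting of Section~\ref{csdp}, let $\oY\in\Lambda$ and define $\mathcal DW:=\Psi'(\rho\oG)[W]$ and $\mathcal KA:=\rho\Psi''(\rho\oG)[A,\oY]$.
\begin{enumerate}
\item The operator $\mathcal D$ leaves the $\alpha\alpha$ block unchanged. It multiplies every other entry by a number in $[0,\eta_\rho]$, where $\eta_\rho\to0$ as $\rho\to\infty$.
\item We have $\mathcal KA=PA\oY+\oY AP$ for a diagonal matrix $P$ such that $P_{ii}=\rho\psi''(0)/2$ for $i\in\alpha$, and $P_{ii}\to-1/\gamma_i$ as $\rho\to\infty$ for $i\in\omega$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $s_i:=\rho\gamma_i$. Since $\psi'(s)\to0$, we also have $\psi(s)/s\to0$ as $s\to-\infty$. For $i,j\in\alpha$, the factor $\psi^{[1]}(s_i,s_j)$ equals $\psi'(0)=1$. For $j\in\omega$ and any $i$, monotonicity and convexity of $\psi$ give
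\[
0\le\psi^{[1]}(s_i,s_j)\le\psi^{[1]}(0,s_j)=\psi(s_j)/s_j.
\]
The right-hand side tends to zero, and (a) follows by symmetry in $i$ and $j$.

Since $\oY$ vanishes outside the $\alpha\alpha$ block, the second formula gives $\mathcal KA=PA\oY+\oY AP$ with $P_{ii}=\rho\psi^{[2]}(0,0,s_i)$. This number equals $\rho\psi''(0)/2$ for $i\in\alpha$ and $(\psi(s_i)/s_i-1)/\gamma_i$ for $i\in\omega$, which proves (b).
\end{proof}

\end{document}
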